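# A SHORT PROOF OF THE HITTING TIME FORMULA FOR GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

We prove the Decreusefond–Nualart formula for the hitting times of a Gaussian process by differentiating one elementary inequality. The argument needs neither Malliavin calculus nor uniqueness of the location of the maximum. We also correct the published statement in two respects, and show by examples that both corrections are necessary.

**1. Introduction.** Let $(X_t,t\ge0)$ be a centered Gaussian process with continuous paths and $X_0=0$. Write $R$ for its covariance, $\partial_1R$ for the derivative of $R$ in its first variable, and $V_t=R(t,t)$. For $y\ge0$ and $\lambda\in\mathbb R$, put

$$\tau_y=\inf\{t\ge0:X_t\ge y\},\qquad \tau_{y^+}=\inf\{t\ge0:X_t>y\},\qquad M_t=\exp(\lambda X_t-\tfrac12\lambda^2V_t).$$

On $\{\tau_y<\infty\}$ we have $M_{\tau_y}=e^{\lambda y}\exp(-\frac12\lambda^2V_{\tau_y})$, so computing $E(M_{\tau_y})$ amounts to computing the Laplace transform of $V_{\tau_y}$. For Brownian motion and $\lambda>0$, optional stopping gives $E(M_{\tau_y})=1$. Decreusefond and Nualart [3, Theorem 3.4] found the following substitute for this identity, under conditions (H1)–(H3) recalled in Section 3:

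$$\int_0^aE(M_{\tau_y})\,dy=a-\lambda E\int_0^a\!\int_0^1M_{z\tau_{y^+}+(1-z)\tau_y}\,\partial_1R\big(z\tau_{y^+}+(1-z)\tau_y,\tau_y\big)\,dz\,d\tau_y.\tag{1.1}$$

They deduced an upper bound on the Laplace transform, valid for fractional Brownian motion with $H>\frac12$. Lei and Nualart [7] later obtained the opposite bound for $H<\frac12$.

The proof in [3], the only proof of (1.1) known to us, writes $M_t-1$ as an extended divergence and evaluates it at a regularized hitting time. It relies on the Malliavin differentiability of the supremum, the uniqueness theorem of Kim and Pollard [6], a discretization, and two approximations of the identity.

The purpose of this note is to replace these steps by one observation: the maximum of a shifted path is at least its value at a point where the original path is maximal. After a Gaussian change of measure, this gives an inequality $A(h)\le B(h)$ for time increments $h$ of either sign, with equality at $h=0$. Hence $A'(0)=B'(0)$, and this is the desired formula up to a finite time. The only external result in the proof is Fernique's theorem.

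The ingredients have precedents. Averaging over the level, and the functional $\Psi(S_t)$ below, come from [3]. The change of measure is that of Cameron and Martin [1], and the difference quotients are those of the calculus of Russo and Vallois [10]. The comparison of maxima is the easy half of Danskin's theorem [2]. Gaussian shifts were combined with differentiation of an extremum over a fixed set by Pimentel [9], López and Pimentel [8], and Hashorva and Novikov [5]; the last paper allows ties. Here the two signs of $h$ make it unnecessary to differentiate the maximum at all.

As printed in [3], formula (1.1) needs two corrections. It is asserted for all real $\lambda$, but for $\lambda<0$ it is false unless a boundary term is added (Remark 3.4). For $\lambda>0$, the expectation on its right-hand side need not exist as a finite number (Remark 3.5). We prove that for $\lambda>0$ the formula always holds as an improper integral, and holds as a Lebesgue integral whenever that integral is defined. We also give the version valid for all real $\lambda$. Condition (H3) is never used.

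Section 2 contains the change of measure and a change of variables. Section 3 contains the proof, followed by the two examples, which the proof does not need.

**2. Preliminaries on shifts and level sets.** It is convenient to set $X_t=0$ for $t<0$, so that $M_t=1$ and $R(t,\cdot)=0$ there. Fernique's theorem [4] states that for each $T>0$ there is $c>0$ with $E\exp(c\sup_{t\le T}X_t^2)<\infty$. In particular, $\sup_{t\le T}M_t$ is integrable.

LEMMA 2.1. *For all $t,u\in\mathbb R$ and every bounded Borel function $F$ on $C([0,T])$,*

$$E\big(M_uF(X)\big)=E\Big(M_tF\big(X+\lambda R(u,\cdot)-\lambda R(t,\cdot)\big)\Big).$$

PROOF. For real $c_i$ and times $s_i$,

$$E\Big(M_u\,e^{\sum_ic_iX_{s_i}}\Big)=\exp\Big(\lambda\sum_ic_iR(u,s_i)+\tfrac12\sum_{i,j}c_ic_jR(s_i,s_j)\Big).$$

So the law of $X$ under the probability $M_u\,dP$ is the law of $X+\lambda R(u,\cdot)$ under $P$. The same holds with $t$ in place of $u$. Both sides of the assertion therefore equal $E\,F(X+\lambda R(u,\cdot))$. □

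For $t\ge0$, denote the running maximum and the first time it is attained by

$$S_t=\max_{0\le s\le t}X_s,\qquad \sigma_t=\tau_{S_t}\le t.$$

The process $\sigma$ is jointly measurable, since $\{\sigma_t\le s\}=\{S_{s\wedge t}=S_t\}$. For $t,y\ge0$,

$$S_t<y\iff t<\tau_y.\tag{2.1}$$

When the path is unbounded above, $d\tau_y$ is the measure that gives mass $\tau_b$ to $[0,b)$. We read $\int_0^a$ in (1.1) as an integral over $[0,a)$; the endpoint convention will turn out not to matter.

LEMMA 2.2. *For every path that is unbounded above and every Borel function $f\ge0$,*

$$\int_{[0,a)}\int_0^1f\big(z\tau_{y^+}+(1-z)\tau_y,\tau_y\big)\,dz\,d\tau_y=\int_0^{\tau_a}f(t,\sigma_t)\,dt.$$

PROOF. Call the inner integral $g(y)$. By (2.1), $d\tau_y$ is the image of Lebesgue measure under $t\mapsto S_t$, so the left-hand side is $\int_0^{\tau_a}g(S_t)\,dt$. On the level set $\{t:S_t=y\}=[\tau_y,\tau_{y^+}]$ we have $\sigma_t=\tau_y$. If this set is a single point $t$, then $g(S_t)=f(t,\sigma_t)$. On each of the countably many other level sets, $g(S_t)$ is the average of $f(t,\sigma_t)$, so the two functions have the same integral there. □

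**3. Hitting times.** The hypotheses of [3] are the following.

(H1) $\partial_1R$ exists and is continuous on $[0,\infty)^2$.

(H2) Almost surely, $\limsup_{t\to\infty}X_t=+\infty$.

(H3) $E((X_t-X_s)^2)>0$ whenever $0\le s<t$.

Set

$$G_t=M_t\,\partial_1R(t,\sigma_t).$$

By Lemma 2.2, applied to positive and negative parts, the double integral in (1.1) equals $\int_0^{\tau_a}G_t\,dt$. The next lemma is the main step.

LEMMA 3.1. *Assume* (H1). *For $\lambda\in\mathbb R$, $T>0$ and every continuous $\psi:\mathbb R\to[0,\infty)$ with compact support,*

$$E\int_0^\infty\psi(y)\,(M_{\tau_y\wedge T}-1)\,dy=-\lambda E\int_0^T\psi(S_t)\,G_t\,dt.\tag{3.1}$$

PROOF. For $0\le t\le T$ and $|h|\le1$, put

$$\Psi(x)=\int_x^\infty\psi(y)\,dy,\qquad \Delta_h(t)=\lambda R(t+h,\sigma_t)-\lambda R(t,\sigma_t).$$

*Step* 1. We apply Lemma 2.1 and bound the maximum below by its value at $s=\sigma_t$. Since $\Psi$ is nonincreasing,

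$$E\big(M_{t+h}\Psi(S_t)\big)=E\Big(M_t\Psi\big(\max_{0\le s\le t}\{X_s+\lambda R(t+h,s)-\lambda R(t,s)\}\big)\Big)\le E\big(M_t\Psi(S_t+\Delta_h(t))\big).$$

Subtracting $E(M_t\Psi(S_t))$ and integrating in $t$ gives

$$A(h):=E\int_0^T(M_{t+h}-M_t)\Psi(S_t)\,dt\ \le\ B(h):=E\int_0^TM_t\big[\Psi(S_t+\Delta_h(t))-\Psi(S_t)\big]\,dt.$$

*Step* 2. We differentiate both sides at $h=0$. By (2.1), $\Psi(S_t)=\int_0^\infty\psi(y)\mathbf 1_{\{t<\tau_y\}}\,dy$. So Fubini's theorem gives, for either sign of $h$,

$$\frac{A(h)}h=E\int_0^\infty\psi(y)\Big(\frac1h\int_{\tau_y\wedge T}^{\tau_y\wedge T+h}M_t\,dt-\frac1h\int_0^hM_t\,dt\Big)dy.$$

As $h\to0$, this tends to the left-hand side of (3.1), because $M$ is continuous and $M_0=1$.

By (H1), $|\Delta_h(t)|\le C|h|$ with a deterministic constant $C$, and $\Delta_h(t)/h\to\lambda\,\partial_1R(t,\sigma_t)$ for $t>0$. Since $\Psi'=-\psi$ is bounded, $B(h)/h$ tends to the right-hand side of (3.1). In both limits the convergence is dominated, because $\sup_{t\le T+1}M_t$ is integrable.

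The function $B-A$ is thus nonnegative on $[-1,1]$, zero at $0$, and differentiable at $0$. Its derivative there must vanish, which is (3.1). □

THEOREM 3.2. *Assume* (H1) *and* (H2), *and let $a>0$.*

(i) *For every $\lambda\in\mathbb R$,*

$$\int_0^aE(M_{\tau_y})\,dy=a-\lim_{T\to\infty}\Big[\lambda E\int_0^{\tau_a\wedge T}G_t\,dt+E\big(M_T(a-S_T)^+\big)\Big].\tag{3.2}$$

(ii) *For every $\lambda>0$, formula* (1.1) *holds as an improper integral:*

$$\int_0^aE(M_{\tau_y})\,dy=a-\lambda\lim_{T\to\infty}E\int_0^{\tau_a\wedge T}G_t\,dt.\tag{3.3}$$

(iii) *For every $\lambda>0$, formula* (1.1) *holds as written whenever its right-hand side is defined as an integral with respect to $dz\,d\tau_y\,dP$, that is, whenever the positive or the negative part of the integrand is integrable. The integral then converges absolutely.*

The case $\lambda=0$ is trivial. The measure in (iii) is the one used in the proof in [3]. The condition in (iii) is automatic if $\partial_1R\ge0$. When it fails, we assert only the improper form of the formula.

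PROOF OF THEOREM 3.2. In (3.1), let $\psi$ tend pointwise to $\mathbf 1_{[0,a)}$, with values in $[0,1]$ and support in a fixed compact set. Dominated convergence and (2.1) give

$$\int_0^aE(M_{\tau_y\wedge T})\,dy=a-\lambda E\int_0^{\tau_a\wedge T}G_t\,dt.$$

By (2.1) again, the left-hand side equals

$$\int_0^aE\big(M_{\tau_y}\mathbf 1_{\{\tau_y\le T\}}\big)\,dy+E\big(M_T(a-S_T)^+\big).$$

By (H2), the first term increases to $\int_0^aE(M_{\tau_y})\,dy$, which is finite because $M_{\tau_y}\le e^{\lambda y}$. This proves (i).

If $\lambda>0$, the second term is at most $ae^{\lambda a}P(\tau_a>T)$, which tends to $0$. This proves (ii).

Finally, the finite quantities $E\int_0^{\tau_a\wedge T}G_t^{\pm}\,dt$ increase with $T$. By Lemma 2.2, their limits are the integrals of the positive and negative parts of the integrand in (1.1). By (ii), their difference has a finite limit. So if one of the two integrals is finite, both are, and (3.3) becomes (1.1). □

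Letting $\psi$ tend to $\mathbf 1_{[0,a]}$ instead proves the same theorem with $\tau_{a^+}$ in place of $\tau_a$, that is, with $d\tau_y$ integrated over $[0,a]$. An atom of $d\tau_y$ at $0$ contributes nothing, since $R(\cdot,0)=0$. So every endpoint convention in (1.1) is covered.

The bound of [3, Proposition 3.5] also follows directly from Lemma 3.1.

PROPOSITION 3.3. *Assume* (H1), (H2) *and $\partial_1R\ge0$. Then $E(e^{-\alpha V_{\tau_a}})\le e^{-a\sqrt{2\alpha}}$ for all $\alpha,a>0$.*

PROOF. Take $\lambda=\sqrt{2\alpha}$. The right-hand side of (3.1) is nonpositive for every $\psi$, so $E(M_{\tau_y\wedge T})\le1$ for almost every $y>0$. Since $y\mapsto\tau_y$ is left-continuous, dominated convergence extends this to $y=a$. Fatou's lemma, as $T\to\infty$, gives $e^{\lambda a}E(e^{-\alpha V_{\tau_a}})\le1$. □

REMARK 3.4. Formula (1.1) is false for $\lambda<0$. Fractional Brownian motion with $H>\frac12$ satisfies (H1)–(H3), and

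$$\partial_1R(t,s)=H\big(t^{2H-1}-\operatorname{sgn}(t-s)|t-s|^{2H-1}\big)\ge0.$$

For $\lambda<0$, the right-hand side of (1.1) is therefore at least $a$, while the left-hand side is at most $\int_0^ae^{\lambda y}dy<a$. So the last term in (3.2) cannot be dropped. Section 2 of [3] introduces $M$ only for $\lambda>0$, which is presumably the intended range.

REMARK 3.5. The condition in Theorem 3.2(iii) cannot be omitted. Given $a,\lambda>0$, we construct a process satisfying (H1)–(H3) for which $I=\int_0^{\tau_a}G_t\,dt$ has $E(I^+)=\infty$. Then (1.1) fails even when read as the expectation of the pathwise integral $I$, since its left-hand side is finite.

Let $b(t)=\sin^2(\pi t)\mathbf 1_{[0,1]}(t)$, and let $N_1,N_2,\dots$ be positive integers to be chosen. Take a $C^1$ function $\theta$ that vanishes on $[0,1]$ and, for each $k\ge1$, increases strictly by $2\pi N_k$ on $[2k-1,2k]$ and is constant on $[2k,2k+1]$. With independent standard normal variables $\xi,\eta,\zeta,\zeta_1,\zeta_2,\dots$, set

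$$X_t=\xi\big(4b(t)+1-\cos\theta_t\big)+\eta\sin\theta_t+\zeta t+\sum_{k\ge1}k^2\zeta_k\,b(t-2k).$$

The sum is locally finite and the coefficients are $C^1$, so (H1) holds. The term $\zeta t$ gives (H3). Since $X_{2k+1/2}=(2k+\frac12)\zeta+k^2\zeta_k$ and $\zeta_k>1$ infinitely often, (H2) holds.

The event

$$\Omega_n=\{0<\eta<\xi<a/4,\ \ -\xi<\zeta<0,\ \ \zeta_1,\dots,\zeta_{n-1}<0,\ \ X_{2n+1/2}>a\}$$

has positive probability and does not depend on the $N_k$. On $\Omega_n$ we have $3\xi<X_{1/2}\le S_1\le4\xi<a$, and $X_t<3\xi$ for $1\le t\le2n$. Hence $2n<\tau_a<2n+1$, $\sigma_t=\sigma_1$ for $1\le t\le2n$, and $4b(\sigma_1)>3$.

For $t\le\tau_a$ on $\Omega_n$, the terms of $\partial_1R(t,\sigma_t)$ that contain $\theta'_t$ reduce to $4b(\sigma_1)\,\theta_t'\sin\theta_t$. The other terms are bounded by a constant depending only on $n$, and $M_t\le e^{\lambda a}$. Therefore

$$I\ge4b(\sigma_1)\sum_{k=1}^n\int_{2k-1}^{2k}M_t\sin\theta_t\,d\theta_t-C_n\qquad\text{on }\Omega_n,$$

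where the constant $C_n$ does not depend on the $N_k$. On these intervals,

$$M_t=w_t\exp\{\lambda(\xi-\lambda)(1-\cos\theta_t)+\lambda\eta\sin\theta_t\},\qquad w_t=e^{\lambda\zeta t-\lambda^2t^2/2},$$

and $w$ is decreasing because $\zeta<0$. In each full turn of $\theta$, pair the angle $u\in(0,\pi)$ with the later angle $2\pi-u$. This shows that each turn contributes to the sum at least

$$c_n=2w_{2n}\int_0^\pi e^{\lambda(\xi-\lambda)(1-\cos u)}\sinh(\lambda\eta\sin u)\sin u\,du>0.$$

Thus $I\ge3N_nc_n-C_n$ on $\Omega_n$, and the random variable $c_n$ does not depend on the $N_k$. Choosing each $N_n$ large enough, we obtain $E(I^+)\ge E(I\mathbf 1_{\Omega_n})\ge n$ for every $n$.
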